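# Beyond Faddeev–LeVerrier: a proof of Berkowitz's conjecture, and short inversion formulas in Clifford algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the characteristic polynomial and the adjugate of an $N\times N$ matrix over any commutative ring have division-free circuits of size $O(N^\omega)$ and depth $O(\log^2N)$. This settles a conjecture of Berkowitz from 1984. In the Clifford algebra on $n$ generators, Shirokov's formulas for the determinant and inverse take about $2^{n/2}$ steps. We give a basis-free formula of optimal length $\Theta(n)$ for generic elements, using square roots of scalars. We also give a division-free formula of length $2^{O(\sqrt n)}$ for all elements, using a frame. Finally, we prove that the classical product formulas have no analogue for any $n\ge6$.

## 1. Known results and new results

Shirokov [Sh] computed determinants and inverses in all real Clifford algebras by transferring the Faddeev–LeVerrier algorithm from matrices. For an $N\times N$ matrix this algorithm performs about $N$ successive matrix products. We ask how far it can be shortened, counting first scalar operations and then operations in the Clifford algebra.

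### 1.1 Circuits

A *circuit* over a commutative ring $R$ uses constants and the binary operations $+,-,\times$. Call $\omega>2$ *admissible* if $N\times N$ matrices can be multiplied by circuits of size $O(N^\omega)$ and depth $O(\log N)$. A fixed bilinear algorithm applied recursively has logarithmic depth, so every $\omega$ above the exponent of matrix multiplication over $R$ is admissible.

The following bounds on size were known for the determinant.

| Source | Size | Depth | Restrictions |
|---|---|---|---|
| Csanky [Cs] | $\tilde O(N^{\omega+1})$ | $O(\log^2N)$ | division by integers |
| Preparata–Sarwate [PS], slightly improved in [GP] | $\tilde O(N^{\omega+1/2})$ | $O(\log^2N)$ | division by integers |
| Berkowitz [Be] | $\tilde O(N^{\omega+1})$ | $O(\log^2N)$ | none |
| Kaltofen–Pan [KP] | $\tilde O(N^{\omega})$ | $O(\log^2N)$ | randomized, over fields of zero or large characteristic |
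| Villard [Vi], improving [KV] | $O(N^\omega)$ | not addressed | none |

Berkowitz [Be, §4] conjectured that the characteristic polynomial over any commutative ring has circuits of size $O(N^\omega)$, up to logarithmic factors, and depth $O(\log^2N)$. Villard's paper of November 2026 proves the size bound, recalls the conjecture, and explicitly leaves the depth aside.

**Theorem 1 (Berkowitz's conjecture).** *Let $R$ be a commutative ring and let $\omega>2$ be admissible. The characteristic polynomial and the adjugate of an $N\times N$ matrix over $R$ are computed by circuits of size $O(N^\omega)$ and depth $O(\log^2N)$.*

### 1.2 Formulas in Clifford algebras

Let $n=p+q$, $\mathcal C=\mathbb C\otimes C\ell_{p,q}$ and $N=2^{\lceil n/2\rceil}$. Let $\beta$ be the standard faithful $N$-dimensional representation of $\mathcal C$, and let $\langle U\rangle_k$ be the part of $U$ of grade $k$. As in [Sh], $\operatorname{Det}U=\det\beta(U)$ and $\beta(\operatorname{Adj}U)=\operatorname{adj}\beta(U)$. We have $\operatorname{tr}\beta(U)=N\langle U\rangle_0$.

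A *conjugation* is a map $U\mapsto\sum_k\pm\langle U\rangle_k$. Examples are the grade involution $\widehat U$, the reversion $\widetilde U$, and $\overline U=2\langle U\rangle_0-U$.

A *basis-free formula* is a straight-line program with input $U$ whose steps are scalar constants, sums, products and conjugations. Intermediate results may be reused, and the *length* is the number of steps. Complex constants can be removed at constant-factor cost by carrying real and imaginary parts. A *framed formula* may also use a *frame*, that is, vectors $f_1,\dots,f_n\in\mathcal C$ with $f_if_j+f_jf_i=2\delta_{ij}$.

For $n\le5$, $\operatorname{Adj}U$ can be written with products and conjugations alone (Lundholm, Dadbeh and others; see [Da, HS, AD]). For $n=6$, Acus and Dargys [AD] found a combination of two such expressions with coefficients $1/3$ and $2/3$. For $n=7$ there are explicit formulas by Abdulkhaev and Shirokov [AS]. For general $n$, the recursive formula of [Sh] has length $\Theta(2^{n/2})$. The method of [PS] makes most of its steps cheaper, but still takes $N$ traces.

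**Theorem 2.** *There is a basis-free formula of length $O(n)$, using in addition $n$ square roots and $n+2$ inversions of scalars, that computes $\operatorname{Det}U$ and $U^{-1}$ for all $U$ outside a hypersurface, for every choice of the roots. Any formula that does this for either quantity has length at least $n/2$, even if frames, square roots and inversions of scalars are allowed.*

An invertible $U$ on the hypersurface is handled by $U^{-1}=G(UG)^{-1}$, which works for almost every $G$. The next theorem has no exceptional set.

**Theorem 3.** *There are framed formulas of length $2^{O(\sqrt n)}$, without divisions or roots, that compute $\operatorname{Det}U$, $\operatorname{Adj}U$ and any given coefficient of the characteristic polynomial, for every $U$ and every frame.*

Neither of the two classical types of formula can achieve such bounds.

**Theorem 4.**

*(a) Let $n\ge6$. Let $F$ be a basis-free formula whose constants are rationals with denominators prime to $3$. If $\nu(U)=UF(U)$ is a scalar for all $U$, then $\nu(1)\equiv0\pmod 3$. In particular, no expression built from $U$ by products and conjugations alone, of any length, makes $UF(U)$ scalar.*

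*(b) Let $n\ge2$. A basis-free formula for $\operatorname{Adj}$ whose only conjugations are the grade involution, the reversion and the bar uses the bar at least $2^{\lfloor n/2\rfloor-1}-1$ times.*

Part (a) shows that the denominator $3$ in [AD] is unavoidable. Part (b) shows that Shirokov's recursion is optimal in its class, up to a constant factor.

## 2. Proof of Theorem 1

We use Villard's multilevel block Krylov scheme [Vi]. The particular homotopy and the Newton solver below also occur in an independent construction, communicated by Giesbrecht and described in a note in [Vi]. Newton iteration on Toeplitz generators goes back to Pan [Pa].

Villard's scheme passes through $\log_2N$ levels, which with the solver below would give depth $O(\log^3N)$. The new point is that one can jump over many levels at once. Then $O(\log\log N)$ jumps suffice, and their sizes and their depths are both dominated by geometric series.

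### 2.1 Levels

Padding $A$ with zeros does not change $\det(I-xA)$, so assume $N=2^m$. Indices start at $0$, and $\mathbf e_k$ is the $k$-th unit column. Let $S$ be the shift matrix, with $S\mathbf e_k=\mathbf e_{k+1}$ and $S\mathbf e_{N-1}=0$. Put
$$L=S+tA.$$
For $d\mid N$ and $b=N/d$, define $b\times b$ matrices over $R[t]$ by
$$H_k=H_k^{(d)}=\big((L^k)_{id+d-1,\;jd}\big)_{0\le i,j<b}.$$
They have three immediate properties.

1. $\deg_tH_k\le k$.
2. If $d\mid d'$, then $H_k^{(d')}$ is a submatrix of $H_k^{(d)}$.
3. Modulo $t$, we have $H_{d-1}=I$ and $H_k=0$ for all other $k\le2d-2$.

The *state at level $d$* is the list $H_0,\dots,H_{2d-1}$. At level $1$ it is $I,L$.

**Lemma 5.** *The system*
$$\sum_{j<d}H_{i+j}C_j=H_{i+d}\qquad(0\le i<d)\tag{1}$$
*has a unique solution in $b\times b$ matrices $C_j$ over $R[[t]]$. This solution satisfies (1) for all $i\ge0$. If $d=N$, then $\det(I-xL)=1-\sum_jC_jx^{N-j}$.*

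*Proof.* Write $H_k=WL^kV$ with selection matrices $W,V$. The block matrix $(H_{i+j})_{i,j<d}$ equals $\mathcal O\mathcal K$, where $\mathcal O$ has block rows $WL^i$ and $\mathcal K$ has block columns $L^jV$. Both factors are $N\times N$. By property 3 their product is a permutation matrix modulo $t$, so both are invertible over $R[[t]]$.

Thus (1) has a unique solution and is equivalent to $L^dV=\sum_jL^jVC_j$. Multiplying on the left by $WL^i$ gives (1) for every $i$. If $d=N$, then $\mathcal K^{-1}L\mathcal K$ is the companion matrix of $z^N-\sum_jC_jz^j$. ∎

### 2.2 Jumps

We store a list of blocks as a matrix polynomial in $x$. A *rearrangement* is a shift, truncation or reversal of coefficients, or the passage to the submatrix in property 2.

**Lemma 6.** *Let $d\le d'\le N$ be powers of two and $b=N/d$. From the state at level $d$ one can compute the $C_j$ modulo $t^{2d'}$, and the state at level $d'$ exactly. This takes $O(\log 2d')$ sums, differences, products and rearrangements of $b\times b$ matrices over $R[x,t]$ of degree $O(d')$ in each variable.*

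*Proof.* Work modulo $t^{2d'}$.

*Solving (1).* Reversing the equations turns (1) into $TC=g$, where
$$T_{ij}=H_{d-1-i+j},\qquad g_i=H_{2d-1-i}.$$
The matrix $T$ is block Toeplitz, and $T\equiv I\pmod t$.

Let $Z_0$ and $Z_1$ be the nilpotent and the cyclic downward block shifts. Let $E_i$ be the block unit columns, and let $g'$ be the block row with $g'_j=H_j-H_{d+j}$. Comparing blocks gives
$$Z_1T-TZ_0=E_0g'+gE_{d-1}^{\mathsf T}=GG',\qquad G=\begin{pmatrix}E_0&g\end{pmatrix},\quad G'=\begin{pmatrix}g'\\E_{d-1}^{\mathsf T}\end{pmatrix}.$$
Hence $X=T^{-1}$ satisfies $X=Z_0XZ_1^{-1}+(XG)(G'X)Z_1^{-1}$. Iterating and using $Z_0^d=0$, we obtain
$$X=\Phi(XG,\,G'X),\qquad \Phi(Y,Y'):=\sum_{i<d}Z_0^iYY'Z_1^{-i-1}.$$

For a single block column $y$ and block row $y'$, the sum $\sum_i(Z_0^iy)(y'Z_1^{-i-1})$ is a triangular block Toeplitz matrix times a block circulant matrix. Multiplying a block Toeplitz matrix with a block column or block row is one polynomial product, up to rearrangements. So $T$ and $\Phi(Y,Y')$ can each be applied to a block column or row in $O(1)$ of the allowed operations. Neither matrix is ever formed.

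Start with $Y=G$ and $Y'=G'$, which agree with $XG$ and $G'X$ modulo $t$. With $\widetilde X=\Phi(Y,Y')$, set
$$Y_{\rm new}=Y+\widetilde X(G-TY),\qquad Y'_{\rm new}=Y'+(G'-Y'T)\widetilde X.$$
Then
$$XG-Y_{\rm new}=(I-\widetilde XT)(XG-Y),\qquad G'X-Y'_{\rm new}=(G'X-Y')(I-T\widetilde X).$$
If $Y,Y'$ are correct modulo $t^k$, then $\widetilde X\equiv X\pmod{t^k}$, and the new values are correct modulo $t^{2k}$. After $\log_2(2d')$ rounds we know $XG$. Its second block column is $C$.

*Extending the sequence.* Put $F=\sum_{k\ge0}H_kx^k$ and $Q=I-\sum_{j<d}C_jx^{d-j}$. By Lemma 5, $P=FQ$ has degree less than $d$ in $x$. So $P$ is obtained from $Q$ and the given state by one product. Then
$$F\equiv P\prod_{2^l<2d'}\big(I+(I-Q)^{2^l}\big)\pmod{x^{2d'}}.$$
With repeated squaring this takes $O(\log2d')$ truncated products. We get $H_k$ modulo $t^{2d'}$ for all $k<2d'$. By property 1 these values are exact, and by property 2 they contain the state at level $d'$. ∎

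### 2.3 Size and depth

Cantor and Kaltofen [CK] give a bilinear algorithm that multiplies polynomials of degree less than $h$ over any ring, commutative or not, with $O(h\log h\log\log h)$ operations in depth $O(\log h)$. Apply it over the ring of $b\times b$ matrices, after Kronecker substitution with $h=O(d'^2)$. By bilinearity, every path meets at most one matrix product. So each product in Lemma 6 has depth $O(\log b+\log 2d')=O(\log N)$. Rearrangements are only wiring. The jump from $d$ to $d'$ therefore has
$$\text{size }\ O\big((N/d)^\omega\,d'^2\log^3 2d'\big),\qquad\text{depth }\ O(\log N\cdot\log 2d').$$

Put $\delta=(\omega-2)/4$ and visit the levels $d_i=2^{\ell_i}$, where
$$\ell_0=0,\qquad \ell_{i+1}=\min\big(m,\ \lfloor(1+\delta)\ell_i\rfloor+1\big),$$
stopping when $\ell_i=m$.

Since $d_{i+1}\le2d_i^{1+\delta}$ and $2+2\delta-\omega=-2\delta$, the total size is
$$O\Big(N^\omega\sum_i2^{-2\delta\ell_i}(\ell_i+1)^3\Big)=O(N^\omega).$$
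We have $\ell_{i+1}>(1+\delta)\ell_i$ except possibly at the last jump. Hence $\sum_i\ell_i=O(m)$, and the total depth is $O(m^2)$.

Finally apply Lemma 6 with $d=d'=N$, at size $O(N^2\log^3N)$ and depth $O(\log^2N)$. By Lemma 5 this yields $\det(I-xS-xtA)$. The result is exact because its degree in $t$ is at most $N$. Its coefficient of $x^kt^k$ is the coefficient of $x^k$ in $\det(I-xA)$. This gives the characteristic polynomial.

The entries of $\operatorname{adj}A$ are the partial derivatives of $\det A$. By the theorem of Baur and Strassen [BS], in the parallel form of Kaltofen and Singer [KS], all partial derivatives of a circuit can be computed with only a constant-factor increase in size and depth. This proves Theorem 1. ∎

## 3. From matrix programs to Clifford formulas

Index the rows and columns of $\operatorname{Mat}_{2^m}(\mathbb C)=\operatorname{Mat}_2(\mathbb C)^{\otimes m}$ by $m$ bits. A *one-bit unit* is a $2\times2$ matrix unit in one tensor factor, tensored with identities. A *matrix program* is a straight-line program in this algebra that uses scalars, one-bit units, sums, products and traces. Adding one bit costs only a constant factor, since we can compute with $2\times2$ block matrices.

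**Lemma 7.** *Let $N=2^m$ with $m=\lceil n/2\rceil$. Each frame determines a version of $\beta$. A matrix program of length $\ell$ with input $\beta(U)$ and scalar output is simulated by a framed formula of length $O(\ell+n)$.*

*Proof.* For $j\le k=\lfloor n/2\rfloor$ put
$$\eta_j=-if_{2j-1}f_{2j},\qquad \xi_j=\eta_1\cdots\eta_{j-1}f_{2j-1}.$$
These elements square to $1$, the pairs $\xi_j,\eta_j$ anticommute, and all other pairs commute. They identify the subalgebra generated by $f_1,\dots,f_{2k}$ with $\operatorname{Mat}_2(\mathbb C)^{\otimes k}$, with trace $2^k\langle\cdot\rangle_0$. All one-bit units are obtained in $O(n)$ steps. For even $n$ we are done.

For odd $n$, let $\iota$ be a multiple of $f_1\cdots f_n$ with $\iota^2=1$. It is central, and $U=U_0+U_1\iota$ with $U_0,U_1$ in the subalgebra. Since $f_n\widehat Uf_n=U_0-U_1\iota$, we obtain $U_0$ and $U_1$ in $O(n)$ steps. Now use block matrices and $\beta(U)=\operatorname{diag}(U_0+U_1,\,U_0-U_1)$. ∎

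For a scalar polynomial $g$ on $\mathcal C$, define $\nabla g$ by $dg_U(Y)=N\langle\nabla g(U)\,Y\rangle_0$. Jacobi's formula says that $\nabla\operatorname{Det}=\operatorname{Adj}$.

**Lemma 8.** *If $g$ has a framed formula of length $\ell$, then $\nabla g$ has one of length $O(\ell)$.*

*Proof.* We use reverse differentiation, as in [BS]. Attach an element $\Lambda_W$ to each value $W$ of the formula, initially $1/N$ at the output and $0$ elsewhere. Then $dg=N\sum_W\langle\Lambda_W\,dW\rangle_0$. Eliminate the steps from last to first as follows.

- If $W=X+Y$, add $\Lambda_W$ to $\Lambda_X$ and to $\Lambda_Y$.
- If $W=XY$, add $Y\Lambda_W$ to $\Lambda_X$ and $\Lambda_WX$ to $\Lambda_Y$.
- If $W=X^\star$ is a conjugate, add $\Lambda_W^\star$ to $\Lambda_X$.

Each rule preserves the identity, because $\langle XY\rangle_0=\langle YX\rangle_0$ and $\langle XY^\star\rangle_0=\langle X^\star Y\rangle_0$. Constants and frame vectors have zero differential. At the end, $\Lambda_U=\nabla g$. ∎

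## 4. Proof of Theorem 2

Let $N=2^m$. In this section, *short* means computable by a matrix program of length $O(m)$. A column $v$ is stored as $v\mathbf e_0^{\mathsf T}$, and a row $w^{\mathsf T}$ as $\mathbf e_0w^{\mathsf T}$.

The projector $E=\mathbf e_0\mathbf e_0^{\mathsf T}$, the reversal matrix $J$, and any matrix $\operatorname{diag}(\zeta^k)$ are tensor products of $2\times2$ matrices, hence short. Let $\sigma_j^+$ and $\sigma_j^-$ be the one-bit units that raise and lower bit $j$. Binary incrementation gives the shift $S$ and the cyclic shift $\Omega$:
$$S=\sum_j\sigma_j^+\prod_{l<j}\sigma_l^-,\qquad \Omega=S+\prod_l\sigma_l^-.$$
So these matrices and their transposes are short. Given $X,Y,Z$, the sum
$$\sum_{k<N}X^kYZ^k\tag{2}$$
is short too: replace $Y$ by $Y+X^{2^j}YZ^{2^j}$ for $j=0,\dots,m-1$.

### 4.1 Toeplitz determinants

**Lemma 9.** *The determinant of an $N\times N$ Toeplitz matrix $T$ is short.*

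*Proof.* Let $\zeta=e^{\pi i/N}$ and put
$$B=T\operatorname{diag}(\zeta^k)_{k<N},\qquad B'=\zeta\,\Omega B\Omega^{-1},\qquad \chi(x)=\det(I-xB).$$
Then $\det(I-xB')=\chi(\zeta x)$. For $i,j\ge1$ we have $B'_{ij}=\zeta B_{i-1,j-1}=B_{ij}$. So $\Gamma=B-B'$ is supported on row $0$ and column $0$, and
$$\Gamma=v_1w_1^{\mathsf T}+v_2w_2^{\mathsf T},\qquad v_1=w_2=\mathbf e_0,\quad w_1^{\mathsf T}=\mathbf e_0^{\mathsf T}\Gamma,\quad v_2=(I-E)\Gamma\mathbf e_0.$$
The matrix determinant lemma gives
$$\rho(x):=\frac{\chi(x)}{\chi(\zeta x)}=\det\Big(\delta_{ab}-x\,w_a^{\mathsf T}(I-xB')^{-1}v_b\Big)_{a,b=1,2}.\tag{3}$$

Now pass to size $2N$, padding $B'$, $v_a$ and $w_a$ with zeros. For the rest of this proof, $S$, $E$ and $D=\operatorname{diag}(\zeta^k)$ have size $2N$. For the series $\phi(x)=w_a^{\mathsf T}(I-xB')^{-1}v_b$, the column $c$ of its first $2N$ coefficients and the matrix $\phi(S)$ are
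$$c=\sum_{k<2N}S^k(\mathbf e_0w_a^{\mathsf T})B'^k\,v_b,\qquad \phi(S)=\sum_{k<2N}S^k(c\,\mathbf e_0^{\mathsf T})(S^{\mathsf T})^k.$$
Both are short by (2). By (3), $\rho(S)$ is short.

It remains to recover $\chi$ from $\rho$. Let $\Pi=\chi(S)$, which is lower unitriangular. Since $DSD^{-1}=\zeta S$, we have $\chi(\zeta S)=D\Pi D^{-1}$, and therefore
$$\rho(S)D=\Pi D\Pi^{-1}.$$
As $\zeta$ has order $2N$, the average of the powers of $D$ is $E$. Hence
$$\frac1{2N}\sum_{k<2N}\big(\rho(S)D\big)^k=\Pi E\Pi^{-1}=\Pi E.$$
The left side is short by (2). The right side is the column of coefficients of $\chi$. Its entry $(N,0)$ is the trace of its lower left $N\times N$ block, and equals $(-1)^N\zeta^{N(N-1)/2}\det T$. ∎

### 4.2 General matrices

**Lemma 10.** *There are short scalar polynomials $\Delta_0(A)$ and $\Delta_1(A)$ with $\Delta_1=\Delta_0\det A$ and $\Delta_0(I)=\pm1$.*

*Proof.* We use Krylov doubling as in Keller-Gehrig [KG]. Put $M=A\Omega$ and
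$$\mathcal K=\sum_{k<N}M^kE(S^{\mathsf T})^k,\qquad\mathcal O=\sum_{k<N}S^kEM^k.$$
The columns of $\mathcal K$ are $M^k\mathbf e_0$, and the rows of $\mathcal O$ are $\mathbf e_0^{\mathsf T}M^k$. So $J\mathcal O\mathcal K$ and $J\mathcal OM\mathcal K$ are short Toeplitz matrices. By Lemma 9 we may take
$$\Delta_0=\det(J\mathcal O\mathcal K),\qquad\Delta_1=\det\Omega\cdot\det(J\mathcal OM\mathcal K),$$
where $\det\Omega=\pm1$. For $A=I$, both $\mathcal K$ and $\mathcal O$ are permutation matrices. ∎

Regard $\Delta_0$ and $\Delta_1$ as functions of $U$ through Lemma 7. For any frame, wherever $\Delta_1\ne0$,
$$\operatorname{Det}U=\frac{\Delta_1}{\Delta_0},\qquad U^{-1}=\frac{\nabla\Delta_1}{\Delta_1}-\frac{\nabla\Delta_0}{\Delta_0}.\tag{4}$$
By Lemma 8 these are framed formulas of length $O(n)$, with two scalar inversions.

### 4.3 Removing the frame

We build a frame from $U$ by the Lanczos recurrence. The map $\mathcal Bv=\frac12(\langle U\rangle_2v-v\langle U\rangle_2)$ sends vectors to vectors. It is skew for the bilinear form $(v,w)=\frac12(vw+wv)$. Put $f_0=0$, $w_1=\langle U\rangle_1$, and for $k=1,\dots,n$,
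$$\alpha_k=\sqrt{w_k^2},\qquad f_k=w_k/\alpha_k,\qquad w_{k+1}=\mathcal Bf_k+\alpha_kf_{k-1}.$$

Suppose $f_1,\dots,f_k$ are orthonormal. Skewness gives $(\mathcal Bf_k,f_k)=0$. For $j<k$ it gives
$$(\mathcal Bf_k,f_j)=-(f_k,\ \alpha_{j+1}f_{j+1}-\alpha_jf_{j-1}),$$
which is $-\alpha_k$ for $j=k-1$ and $0$ otherwise. So $w_{k+1}$ is orthogonal to $f_1,\dots,f_k$. If no $\alpha_k$ vanishes, we obtain a frame in $O(n)$ steps, and we substitute it into (4).

We check that this works outside a hypersurface. Let $y_1,\dots,y_n$ be the unnormalized Gram–Schmidt vectors of $w_1,\mathcal Bw_1,\dots,\mathcal B^{n-1}w_1$. They are rational functions of $U$. The recurrence succeeds when the $n$ leading Gram determinants are nonzero, and then $f_k=\pm y_k/\sqrt{y_k^2}$. The product of $\Delta_1$ over all $2^n$ choices of signs is even in each square root, so it is a rational function of $U$.

It suffices to find one $U$ at which the Gram determinants and this product are nonzero. Fix a frame $\gamma_1,\dots,\gamma_n$ and take
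$$U=1+\varepsilon\Big(\gamma_1+\sum_{k<n}\gamma_{k+1}\gamma_k\Big),\qquad\varepsilon\ne0.$$
Then $\mathcal B\gamma_k=\varepsilon(\gamma_{k+1}-\gamma_{k-1})$, where $\gamma_0=\gamma_{n+1}=0$. So the recurrence succeeds with $f_k=\pm\gamma_k$. For each of these finitely many frames, $\Delta_1\to\pm1$ as $\varepsilon\to0$ by Lemma 10. Any small $\varepsilon$ will therefore do.

### 4.4 The lower bound

Take $U_0$ outside the exceptional hypersurface such that $\beta(U_0)$ has $N$ distinct eigenvalues. Run the formula on $U_0+\lambda$. The coordinates of all values lie in a finite extension of $\mathbb C(\lambda)$, say of degree $\kappa$.

After each step, consider the least effective divisor that bounds the poles of all coordinates computed so far. Initially it has degree $\kappa$. Constants, sums, conjugations and square roots leave it unchanged. A product at most doubles it. Inverting a scalar at most doubles its degree, since a nonzero function has as many zeros as poles.

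Both $\operatorname{Det}(U_0+\lambda)$ and $(U_0+\lambda)^{-1}$ have pole divisor of degree $N\kappa$. So the length is at least $\log_2N\ge n/2$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

We simulate the algorithm of Section 2 by a matrix program. Put $s=\lceil\sqrt m\rceil$ and $r=2^s$, and write $[a]=\{0,\dots,a-1\}$. Call an operation *cheap* if it has a matrix program of length $2^{O(s)}$. All implied constants are absolute, so a sequence of $m^{O(1)}$ cheap operations is cheap.

An *array* is a family of numbers indexed by at most $2m+O(s)$ bits, padded with zeros when convenient. We store it in $2^{O(s)}$ matrices: $m$ bits give the row, $m$ give the column, and the rest say which matrix.

**Step 1: local maps are cheap.** A *local map* is a linear map that acts on $O(s)$ index bits and as the identity on the others. A matrix unit acting on one index bit is a left multiplication, a right multiplication, or a selection among the stored matrices. A map on $k$ bits is a linear combination of $4^k$ compositions of these. So local maps are cheap. In particular, we can cheaply permute, complement or fix any of the bits. Products of matrices of size $2^{m+O(s)}$ are also cheap, by block multiplication.

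**Step 2: many small products are cheap.** Let $h=O(s)$, $a=2r$ and $ba^h\le2^{m+O(s)}$. Suppose we are given arrays of $b\times b$ matrices $X_{u,v}$ and $Y_{u,v}$, indexed by $u,v\in[a]^h$. We claim that the array of all products $X_{u,v}Y_{u,v}$ is cheap. We use a tensor power of Strassen's degeneration [St], followed by interpolation as in [Bi].

For $\varepsilon\ne0$, define block matrices indexed by $[2a]^h$, with zero blocks where the right side is undefined:
$$\mathbf X_{i,j}=\varepsilon^{2i\cdot j}X_{i,j},\qquad\mathbf Y_{j,k}=\varepsilon^{|j|^2-2j\cdot k}\,Y_{k-j,\,j}.$$
Their size is $2^hba^h\le2^{m+O(s)}$, and
$$\varepsilon^{|v|^2}(\mathbf X\mathbf Y)_{u,\,u+v}=\sum_{j\in[a]^h}\varepsilon^{|j-v|^2}X_{u,j}\,Y_{u+v-j,\,j}.$$
Forming $\mathbf X$, forming $\mathbf Y$ and extracting the left side each take $h$ local maps, one for each coordinate. The right side is a polynomial in $\varepsilon$ of degree less than $ha^2=2^{O(s)}$, with constant term $X_{u,v}Y_{u,v}$. Interpolating at $\varepsilon=1,\dots,ha^2$ proves the claim.

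**Step 3: polynomial products are cheap.** Let $K=r^h$ with $h=O(s)$ and $bK\le2^{m+O(s)}$. We multiply two $b\times b$ matrices over $\mathbb C[x,t]/(x^K,t^K)$.

Write the exponents in base $r$, and regard the $x^{r^l}$ and $t^{r^l}$ as $2h$ independent variables, each of degree less than $r$. Evaluate each variable at $2r$ points, multiply the values by Step 2, and interpolate. Evaluation and interpolation each take $2h$ local maps.

The exponents of the result have digits at most $2r-2$. Propagate carries from the lowest digit upwards, discarding terms that overflow. No digit ever exceeds $2r-1$, so each carry is a local map on two adjacent digits.

**Step 4: rearrangements are cheap.** The array of a monomial times $I_b$ is a tensor product of factors on one or two bits, so it is cheap. Upward shifts are therefore cheap by Step 3. Reversal of all $K$ coefficients complements the bits of the exponent. Downward shifts, truncations and shorter reversals are compositions of these two operations. The submatrix in property 2 is obtained by fixing bits.

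**Conclusion.** Apply Lemma 6 with $d'=2d$ for $d=1,2,4,\dots,N/2$, and then with $d=d'=N$. At each level let $K$ be the least power of $r$ that exceeds all degrees occurring there. These degrees are $O(d)$, so $bK=O(rN)$ and $h=O(s)$, as Step 3 requires. The initial state $I+x(S+tA)$ is cheap.

After $O(m^2)$ cheap operations we have the array of coefficients of $\det(I-xS-xtA)$. The coefficient of $x^kt^k$ is read off by fixing bits and taking a trace. Lemma 7 turns this program into a framed formula of length $2^{O(\sqrt n)}$. Lemma 8, applied to $\operatorname{Det}$, gives $\operatorname{Adj}$. ∎

## 6. Proof of Theorem 4

Polynomial identities on $C\ell_{p,q}$ extend to $\mathcal C$, so we may use a complex frame.

**(a)** We work inside a subalgebra found by Acus and Dargys [AD], who used it to exclude particular product patterns by computer; see also [SS]. The elements $a=f_1f_2f_3f_4$ and $a'=f_1f_2f_5f_6$ commute and square to $1$, and $aa'$ has grade $4$. Hence
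$$\pi=\tfrac14(1+a)(1+a')$$
is a non-invertible idempotent, and $\pi-\frac14$ has grade $4$.

Every conjugation acts on the span of $1$ and $\pi$ as plus or minus the identity, or as plus or minus the bar, and $\overline\pi=\frac12-\pi$. So the ring $\mathbb Z_{(3)}+\mathbb Z_{(3)}\pi$ is closed under all steps of $F$. Let $\psi$ be the ring homomorphism from it to $\mathbb F_3$ with $\psi(\pi)=1$. Since $-\frac12\equiv1\pmod3$, we have $\psi(\overline X)=\psi(X)$ for all $X$ in this ring.

By induction on the steps, $\psi(F(\pi))=\psi(F(1))$. As $\pi$ is not invertible, the scalar $\nu(\pi)$ is zero. Therefore
$$0=\psi(\pi F(\pi))=\psi(F(1))=\nu(1)\bmod 3.$$
If $F$ uses only products and conjugations, then $\nu(1)=\pm1$, a contradiction.

**(b)** Let $\eta_j$ be as in Lemma 7. The products of an even number of the $\eta_j$ span a commutative subalgebra isomorphic to $\mathbb C^K$, where $K=2^{\lfloor n/2\rfloor-1}$. All its grades are divisible by $4$, so the grade involution and the reversion fix it pointwise.

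Run the formula on its generic element $U=(x_1,\dots,x_K)$. Let $\tau_1,\dots,\tau_k$ be the scalar parts of the values to which the bar is applied. Since $\overline X=2\langle X\rangle_0-X$, the output is $\phi(U,\tau_1,\dots,\tau_k)$ for some polynomial $\phi$ over $\mathbb C$. For each $j$,
$$x_j\,\phi(x_j,\tau_1,\dots,\tau_k)-\operatorname{Det}U=0.$$
This equation for $x_j$ has a nonzero constant term. So all $x_j$ are algebraic over $\mathbb C(\tau_1,\dots,\tau_k,\operatorname{Det}U)$. Comparing transcendence degrees gives $K\le k+1$. ∎

## 7. What remains open

Theorem 2 uses square roots and has an exceptional set, while Theorem 3 uses a frame. We do not know whether $\operatorname{Adj}$ has a formula of subexponential length that is at once basis-free, polynomial and valid for every $U$.

## References

- [AD] A. Acus, A. Dargys, *Inverse of multivector: beyond p+q=5 threshold*, arXiv:1712.05204.
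- [AS] K. Abdulkhaev, D. Shirokov, *Explicit formula for inverse and determinant in geometric algebras over odd-dimensional vector spaces*, arXiv:2606.23259.
- [Be] S. Berkowitz, *On computing the determinant in small parallel time using a small number of processors*, Inform. Process. Lett. 18 (1984).
- [Bi] D. Bini, *Relations between exact and approximate bilinear algorithms. Applications*, Calcolo 17 (1980).
- [BS] W. Baur, V. Strassen, *The complexity of partial derivatives*, Theoret. Comput. Sci. 22 (1983).
- [CK] D. Cantor, E. Kaltofen, *On fast multiplication of polynomials over arbitrary algebras*, Acta Inform. 28 (1991).
- [Cs] L. Csanky, *Fast parallel matrix inversion algorithms*, SIAM J. Comput. 5 (1976).
- [Da] P. Dadbeh, *Inverse and determinant in 0 to 5 dimensional Clifford algebra*, arXiv:1104.0067.
- [GP] Z. Galil, V. Pan, *Parallel evaluation of the determinant and of the inverse of a matrix*, Inform. Process. Lett. 30 (1989).
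- [HS] E. Hitzer, S. Sangwine, *Multivector and multivector matrix inverses in real Clifford algebras*, Appl. Math. Comput. 311 (2017).
- [KG] W. Keller-Gehrig, *Fast algorithms for the characteristic polynomial*, Theoret. Comput. Sci. 36 (1985).
- [KP] E. Kaltofen, V. Pan, *Processor efficient parallel solution of linear systems over an abstract field*, SPAA 1991.
- [KS] E. Kaltofen, M. Singer, *Size efficient parallel algebraic circuits for partial derivatives*, in Computer Algebra in Physical Research, World Scientific, 1991.
- [KV] E. Kaltofen, G. Villard, *On the complexity of computing determinants*, Comput. Complexity 13 (2004).
- [Pa] V. Pan, *Parametrization of Newton's iteration for computations with structured matrices and applications*, Comput. Math. Appl. 24 (1992).
- [PS] F. Preparata, D. Sarwate, *An improved parallel processor bound in fast matrix inversion*, Inform. Process. Lett. 7 (1978).
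- [Sh] D. Shirokov, *On computing the determinant, other characteristic polynomial coefficients, and inverse in Clifford algebras of arbitrary dimension*, arXiv:2005.04015.
- [SS] H. Sharma, D. Shirokov, *Inverse of a multivector*, AGACSE 2024.
- [St] V. Strassen, *Relative bilinear complexity and matrix multiplication*, J. Reine Angew. Math. 375/376 (1987).
- [Vi] G. Villard, *On computing the determinant over a ring*, arXiv:2611.07786.
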